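\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\e}{\mathfrak{e}}
\newcommand{\dd}{\mathrm{d}}\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gas}{Gas}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Lie}{Lie}
\title{Lifting Generators in Almost Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
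\begin{document}
\maketitle

\begin{abstract}
Which generating tuples of a quotient of a topological group $G$ come from
generating tuples of $G$? For connected Lie groups, Cohen and Vigdorovich
reduced this question to the abelianisation.

We prove such a reduction for almost connected locally compact groups, with
$G/\ov{[G^0,G^0]}$ in place of the abelianisation. It holds precisely when
$G^0$ has fewer than continuum many simple quotients, and so for all
metrisable groups in this class. We then compute the Gasch\"utz rank of every
connected locally compact group, which settles the case left open for
connected Lie groups, and we give a sharp bound for Lie groups with finitely
many components. Finally, we answer two questions of Cohen and Vigdorovich by
means of discrete groups.
\end{abstract}

\section{Introduction}

A subset of a topological group $G$ \emph{generates} $G$ if it lies in no
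proper closed subgroup, and $\dd(G)$ is the least size of such a subset. An
epimorphism $f:G\to H$ is \emph{$n$-Gasch\"utz} if each generating $n$-tuple
of $H$ is the image of a generating $n$-tuple of $G$. The \emph{Gasch\"utz
rank} $\Gas(G)$ is the least $r\leqslant\infty$ such that all open
epimorphisms from $G$ onto Hausdorff groups are $n$-Gasch\"utz for all
$n\geqslant r$. It is at least $\dd(G)$, and $G$ is called \emph{Gasch\"utz}
when the two agree.

Finite groups are Gasch\"utz \cite{Gas55}. Cohen and Gelander \cite{CG18}
proved the same for metrisable compact groups, and Bell and Wibmer
\cite{BW26} recently proved the analogue for linear algebraic groups over
algebraically closed fields of characteristic zero, in the Zariski topology.
Connected Lie groups need not be Gasch\"utz. For them, Cohen and Vigdorovich
\cite[Theorem 1.3]{CV24} showed that $n\geqslant\dd(G)$ generators of a
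quotient lift to $G$ as soon as they lift to the abelianisation
$G/\ov{G'}$.

Compact groups and connected Lie groups are both \emph{almost connected}: they
are locally compact, and the quotient by the identity component $G^0$ is
compact. For such a group, put
\[
D=D(G)=\ov{[G^0,G^0]},
\]
and let $s(G)$ be the number of closed normal subgroups $P$ of $G^0$ for which
$G^0/P$ is a centre-free simple Lie group. This cardinal is finite if $G$ is a
Lie group, and at most countable if $G$ is metrisable. Our main theorem
determines exactly when the reduction holds.

\begin{thm}\label{thm:main}
Let $G$ be an almost connected group and let $\dd(G)\leqslant n<\infty$.
\begin{enumerate}
\item Suppose $s(G)<\cont$. Let $f:G\to H$ be an open epimorphism onto a
Hausdorff group, and let $h_1,\dots,h_n$ generate $H$. Then $h_1,\dots,h_n$
have generating lifts to $G$ if and only if $h_1f(D),\dots,h_nf(D)$ have
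generating lifts through the induced map $G/D\to H/f(D)$.
\item If $s(G)\geqslant\cont$, this equivalence fails for some $f$ and some
$h_1,\dots,h_n$.
\end{enumerate}
\end{thm}

For connected Lie groups this is the theorem of \cite{CV24}. Almost
connectedness cannot be dropped, even for Lie groups
(Example~\ref{exa:pride}), and $D$ cannot be replaced by $\ov{G'}$
(Example~\ref{exa:dihedral}). When $D=G^0$ in a Lie group with finitely many
components, $G/D$ is finite, so Gasch\"utz's original lemma gives:

\begin{cor}
A Lie group with finitely many components and topologically perfect identity
component is Gasch\"utz.
\end{cor}

We turn to the Gasch\"utz rank. If $G$ is connected and locally compact, then
$A=G/D\cong\R^k\times C$ with $C$ compact and connected. Let $m=\dim C$ be the
rank of the dual of $C$, and put $\rho(A)=2k+m$, read as $\infty$ if $m$ is
infinite. For connected Lie groups, \cite[Corollary 1.6]{CV24} states that
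\begin{equation}\label{eq:CV}
\Gas(G)\leqslant\max\{\dd(G),\rho(A)\},\quad\text{with equality if }k>0.
\end{equation}
The value for non-compact $G$ with $k=0$ and $m>\dd(G)$ is left open there. It
is governed by the following dichotomy.

\begin{defn}
A connected locally compact group $G$ is \emph{wild} if it has a closed normal
subgroup $J$ such that $J/\ov{[G,J]}$ is non-compact and some character
$G\to\T$ takes infinitely many values on $J$. Otherwise $G$ is \emph{tame}.
\end{defn}

\begin{thm}\label{thm:rank}
Let $G\neq1$ be a connected locally compact group with $\dd(G)<\infty$. If
$s(G)\geqslant\cont$ or $m\geqslant\cont$, then $\Gas(G)=\infty$. Otherwise
\[
\Gas(G)=\begin{cases}\dd(G)&G\text{ is tame,}\\
\max\{\dd(G),\rho(A)\}&G\text{ is wild.}\end{cases}
\]
\end{thm}

In particular, the rank of a connected Lie group never lies strictly between
the two known bounds. For disconnected groups we do not obtain an exact
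formula, but we have a sharp bound.

\begin{thm}\label{thm:bound}
If $G$ is a Lie group with finitely many components, then
\[
\Gas(G)\leqslant\max\{\dd(G),\rho(G^0/D)+1\}.
\]
Equality holds for $\R^k\rtimes\{\pm1\}$, $k\geqslant1$.
\end{thm}

\subparagraph{Discrete Groups.}
Cohen and Vigdorovich ask whether a finitely generated discrete group can have
infinite Gasch\"utz rank \cite[Question 1.7]{CV24}, and whether
$n$-Gasch\"utz maps are always $(n+1)$-Gasch\"utz \cite[after Definition
1.4]{CV24}. We answer both questions. Here $F_r$ is the free group of rank $r$.

\begin{prop}\label{prop:discrete}
The wreath product $\Z\wr F_4$ has infinite Gasch\"utz rank. Moreover, there
is an epimorphism $G\to H$ of finitely generated discrete groups which is
$n$-Gasch\"utz but not $(n+1)$-Gasch\"utz, where $n=\dd(G)$.
\end{prop}

\paragraph{Paper Overview.}
The proof in \cite{CV24} rests on the description by Abels and Noskov
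\cite{AN24} of the Frattini quotient of a connected Lie group and of its
generating sets. We work instead with one minimal normal subgroup at a time.
Section~\ref{sec:prelim} disposes of those that centralise $G^0$.
Section~\ref{sec:vector} treats vector groups, by a linear version of
Gasch\"utz's counting argument. Section~\ref{sec:ss} treats semisimple groups.
There we borrow a dimension count from \cite{CG18}, and from \cite{CV24} the
idea of moving words into a Zassenhaus neighbourhood (see also \cite{BG03}).
To handle outer automorphisms we perturb a representation with finite image.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:general},
Theorems~\ref{thm:rank} and~\ref{thm:bound} in Section~\ref{sec:rank}, and
Proposition~\ref{prop:discrete} in Section~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms are continuous, and until Section~\ref{sec:infinite} the group
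$G$ is almost connected, with $\dd(G)<\infty$. Such a group is
$\sigma$-compact, so the open mapping theorem applies to its closed subgroups.
Let $\Y$ be the family of compact normal subgroups $Y$ such that $G/Y$ is a
Lie group; these quotients have finitely many components. The family $\Y$ is
closed under finite intersections, and by the Gleason--Yamabe theorem
\cite{MZ55} every identity neighbourhood contains a member of it. Thus a
closed subgroup $E$ equals $G$ as soon as $EY=G$ for all sufficiently small
$Y\in\Y$. The images of $G^0$ and $D$ in $G/Y$ are $(G/Y)^0$ and $D(G/Y)$.

Let $N$ be a closed normal subgroup. A tuple $g=(g_1,\dots,g_n)$
\emph{generates modulo $N$} if $\langle g\rangle N$ is dense. An
\emph{$N$-modification} of $g$ is a tuple $(x_1g_1,\dots,x_ng_n)$ with
$x_i\in N$.

\begin{defn}
We call $N$ \emph{liftable} if every tuple of length $n\geqslant\dd(G)$ which
generates modulo $N$ has an $N$-modification generating $G$.
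\end{defn}

If $M\leqslant N$ is liftable in $G$ and $N/M$ is liftable in $G/M$, then $N$
is liftable in $G$. If $M\leqslant D$ is closed and normal in $G$, then
$D(G/M)=D/M$ and $s(G/M)\leqslant s(G)$. The Gasch\"utz rank does not increase
on passing to a quotient.

\begin{lem}\label{lem:central}
Let $N$ be a closed normal subgroup centralising $G^0$, and let $E$ be a
closed subgroup such that $EN$ and $ED$ are dense. Then $E=G$. In particular,
if also $N\leqslant D$, then every tuple generating modulo $N$ generates $G$.
\end{lem}

\begin{proof}
Passing to $G/Y$ for $Y\in\Y$, we may assume $G$ is a Lie group. Put
$E_0=E\cap G^0$ and $N_0=N\cap G^0$. Then $E_0N_0$ has finite index in $EN$.
Its closure therefore has finite index in $G$, and so equals $G^0$. As $N_0$
is central in $G^0$, the group $[E_0,E_0]=[E_0N_0,E_0N_0]$ is dense in $D$.
Hence $E=ED=G$.
\end{proof}

\begin{cor}\label{cor:intersection}
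Let $N$ be any closed normal subgroup. A tuple generating modulo $N$ and
modulo $D$ generates modulo $N\cap D$.
\end{cor}

\begin{proof}
Put $N_1=\ov{[G^0,N]}\leqslant N\cap G^0$ and
$N_2=\ov{[G^0,N_1]}\leqslant N\cap D$. Apply Lemma~\ref{lem:central} first to
$N/N_1$ in $G/N_1$, and then to $N_1/N_2$ in $G/N_2$.
\end{proof}

In a Lie group, fix a norm on the Lie algebra and write $|\exp X|=\|X\|$ for
small $X$. The commutator $[u,u']=uu'u^{-1}u'^{-1}$ is smooth, and trivial
when $u=1$ or $u'=1$. So every sufficiently small ball $U$ about $1$ satisfies
\begin{equation}\label{eq:zass}
|[u,u']|\leqslant\tfrac12|u'|\qquad(u,u'\in U).
\end{equation}
The following consequence goes back to Zassenhaus.

\begin{lem}\label{lem:zass}
If a closed subgroup $E$ of a Lie group is generated by finitely many elements
of such a ball $U$, then $E/E^0$ is nilpotent.
\end{lem}

\begin{proof}
By \eqref{eq:zass}, the commutators $[x_1,[x_2,\dots,[x_{\ell-1},x_\ell]\dots]]$
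in the generators tend to $1$ uniformly as $\ell\to\infty$. For large $\ell$
they all lie in the open subgroup $E^0$ of $E$.
\end{proof}

\section{Vector Groups}\label{sec:vector}

In this section $M\cong\R^k$ is a closed normal subgroup on which $G$ acts
irreducibly and $G^0$ acts non-trivially. The vectors fixed by $G^0$ form a
$G$-invariant subspace, so only $0$ is fixed. A \emph{complement} is a closed
subgroup $B$ with $MB=G$ and $M\cap B=1$; it maps homeomorphically onto $G/M$.

The next lemma is proved by contracting commutators, in the spirit of
Auslander's theorem \cite[Chapter VIII]{Rag72}.

\begin{lem}\label{lem:complement}
A proper closed subgroup $E$ for which $ME$ is dense is a complement.
\end{lem}

\begin{proof}
The closed subgroup $E\cap M$ is normalised by $ME$, hence by $G$, and it is
not $M$. By irreducibility it is discrete. So it is fixed by $G^0$, and
$E\cap M=1$.

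Assume first that $G$ is a Lie group. We write $M$ additively, give it a norm,
and let $G$ act on it by conjugation. For $v,v'\in M$ and $u,u'\in G$ we have
$[vu,v'u']=v''[u,u']$, where
\begin{equation}\label{eq:comm}
v''=(u-1)v'+(1-uu'u^{-1})v+(1-[u,u'])v'.
\end{equation}
Choose a ball $U$ satisfying \eqref{eq:zass} and such that the operator $u-1$
on $M$ has norm at most $1/4$ for $u\in U$. Since $ME\cap U$ is dense in $U$,
a vector fixed by $E\cap MU$ is fixed by $G^0$, and so is zero. Hence there
are a finite set $X\subseteq E\cap MU$ and $0<c\leqslant1/8$ such that
\[
\max_{x\in X}\|(x-1)v'\|\geqslant2c\|v'\|\qquad(v'\in M).
\]
Write each $x\in X$ as $vu$ with $v\in M$ and $u\in U$. If $\varepsilon>0$ is
small, $|u'|<\varepsilon$ and $\|v'\|\geqslant1$, then for every $x\in X$ the
last two terms of \eqref{eq:comm} have total norm at most $c\|v'\|$. For a
suitable $x\in X$ we thus get
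\[
c\|v'\|\leqslant\|v''\|\leqslant\tfrac12\|v'\|,\qquad|[u,u']|<\varepsilon.
\]

Suppose that for every small $\varepsilon$ the group $E$ contains an element
$v'u'$ with $|u'|<\varepsilon$ and $\|v'\|\geqslant1$. Take commutators as
above until the norm of the vector first drops below $1$. This produces
$v_\varepsilon u_\varepsilon\in E$ with $|u_\varepsilon|<\varepsilon$ and
$c\leqslant\|v_\varepsilon\|<1$. A limit point as $\varepsilon\to0$ is a
non-zero element of $E\cap M$, which is impossible.

So for some $\varepsilon$, every $v'u'\in E$ with $|u'|<\varepsilon$ has
$\|v'\|<1$. Any $u$ with $|u|<\varepsilon$ is a limit of elements $u_j\in ME$
with $|u_j|<\varepsilon$. Choose $v_j\in M$ with $v_ju_j\in E$. The $v_j$ are
bounded, so passing to a subsequence shows that $u\in ME$. The dense subgroup
$ME$ is therefore open, and $ME=G$.

In general, choose $Y\in\Y$ with $EY\neq G$. As $M$ has no non-trivial compact
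subgroup, $Y\cap M=1$. The Lie case, applied in $G/Y$, shows that $EY$ is a
complement. Now $E$ is closed in $EY\cong G/M$ and dense in it, so $E=EY$.
\end{proof}

\begin{prop}\label{prop:vector}
The subgroup $M$ is liftable.
\end{prop}

\begin{proof}
Suppose that a tuple $g$ of length $n\geqslant\dd(G)$ generates modulo $M$,
and that none of its $M$-modifications generates $G$. By
Lemma~\ref{lem:complement}, each of them lies in a complement. Fix a
complement $B$. The complements are exactly the sets $\{c(b)b:b\in B\}$, where
$c$ runs over the real vector space $Z^1$ of continuous cocycles $B\to M$.

Let $h$ be any $n$-tuple generating modulo $M$, and write $h_i=v_ib_i$ with
$v_i\in M$ and $b_i\in B$. The $b_i$ generate $B$, so the linear map
\[
\mathrm{ev}_h:Z^1\to M^n,\qquad c\mapsto(c(b_1),\dots,c(b_n))
\]
is injective. Its image consists of the $(v_i')$ for which $(v_i'b_i)$ lies in
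a complement. Thus $\mathrm{ev}_g$ is onto, and $\dim Z^1=n\dim M$. It follows
that $\mathrm{ev}_h$ is onto for every $h$. Taking for $h$ a generating
$n$-tuple of $G$ gives a contradiction.
\end{proof}

\section{Semisimple Groups}\label{sec:ss}

\subsection{Generic Tuples}

Let $\m\neq0$ be a real semisimple Lie algebra. The group $\Aut(\m)$ has
finitely many components, and $\Inn(\m)$ is the identity component. Some
finite subgroup meets every component: a maximal compact subgroup does, and
every compact Lie group has a finite subgroup meeting all its components
\cite[Chapter 6]{HM}. Let $\mathcal A\subseteq\mathrm{End}(\m)$ be the linear
span of $\Inn(\m)$, that is, the unital algebra generated by
$\mathrm{ad}(\m)$. We regard $n$-tuples in $\Aut(\m)$ as homomorphisms
$F_n\to\Aut(\m)$.

\begin{lem}\label{lem:generic}
Let $n\geqslant2$ and let $\Omega$ be a connected component of $\Aut(\m)^n$.
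Let $\omega_0\in\Omega$, and let $\Phi\leqslant\ker\omega_0$ have finite index
in $F_n$. Then:
\begin{enumerate}
\item $\omega(\Phi)$ spans $\mathcal A$ for all $\omega$ in a dense open
subset of $\Omega$;
\item for some $w_*\in\Phi$, the analytic function
$\omega\mapsto\tr\omega(w_*)$ is not constant on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_\C$ be the component of $\Aut(\m_\C)^n$ containing $\Omega$. A
holomorphic function on $\Omega_\C$ that vanishes on a non-empty open subset
of $\Omega$ is zero. By connectedness, $\omega(\Phi)\subseteq\Inn(\m_\C)$ for
all $\omega\in\Omega_\C$. Let $L$ be the automorphism group of a compact real
form of $\m_\C$. It is a maximal compact subgroup of $\Aut(\m_\C)$, so
$\Omega_\C\cap L^n$ is a component of $L^n$.

If $B\leqslant L$ is closed and $\dim B<\dim L$, then the $n$-tuples lying in
a conjugate of $B$ form a smooth image of the manifold $L\times_BB^n$. Its
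dimension is $\dim L+(n-1)\dim B<n\dim L$, so this set is null. There are only
countably many conjugacy classes of closed subgroups of $L$
\cite[Proposition 2.4]{CG18}. Hence for some $\omega_1\in\Omega_\C\cap L^n$
the group $\omega_1(\Phi)$ is dense in $L^0$.

The complex span of $L^0$ is $\mathcal A\otimes\C$. Choose words
$w_j\in\Phi$ such that the $\omega_1(w_j)$ form a basis of it. The determinant
of the $\omega(w_j)$ in this basis is a non-zero holomorphic function on
$\Omega_\C$, which proves (1). For (2), choose $w_*\in\Phi$ with
$\omega_1(w_*)\neq1$. This element is unitary, so its trace differs from
$\dim\m=\tr\omega_0(w_*)$.
\end{proof}

\subsection{Lifting Generators}

\begin{prop}\label{prop:ss}
Assume $s(G)<\cont$. Let $M\neq1$ be a closed normal subgroup of $G$ which is
a connected centre-free semisimple Lie group, and suppose that $G$ permutes
the simple ideals of $\m=\Lie(M)$ transitively. Then $M$ is liftable.
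\end{prop}

\begin{proof}
Let $g$ generate modulo $M$, with length $n\geqslant\dd(G)$. As $G$ is not
abelian, $n\geqslant2$. The action $\alpha:G\to\Aut(\m)$ identifies $M$ with
$\Inn(\m)$. The $M$-modifications of $g$ are therefore parametrised by
$\Omega=\prod_i\Inn(\m)\alpha(g_i)$; write $g^\omega$ for the one with
$\alpha(g^\omega)=\omega$. Fix $\omega_0\in\Omega$ with finite image.

\emph{Choosing the modification.} Take $Y\in\Y$ with $Y\cap M=1$, and put
$Q=G/Y$. Then $\alpha$ factors through $Q$, and $Q^0=M\times C$, where $C$ is
the centraliser of $M$ in $Q^0$. The words $w\in\ker\omega_0$ with
$w(g)Y\in Q^0$ form a subgroup $\Phi$ of finite index in $F_n$. For
$w\in\Phi$,
\[
w(g^\omega)Y=(\omega(w),\gamma(w))\in M\times C,
\]
where $\gamma:\Phi\to C\cong Q^0/M$ does not depend on $\omega$. Since $g$
generates modulo $M$ and $C$ is connected, $\gamma(\Phi)$ is dense in $C$.

Choose a product $U_M\times U_C$ of open identity neighbourhoods inside a ball
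satisfying \eqref{eq:zass}. The subgroup $\Phi_1$ generated by
$\gamma^{-1}(U_C)$ has dense image in $C$. So for each $w\in\Phi$ there is
$w'\in\Phi_1$ with $\gamma(w'w)\in U_C$, and hence $\Phi_1=\Phi$. As $\Phi$ is
finitely generated, it is generated by finitely many words
$w_1,\dots,w_\ell\in\gamma^{-1}(U_C)$. The condition
\begin{itemize}
\item[(a)] $\omega(w_j)\in U_M$ for $j=1,\dots,\ell$
\end{itemize}
defines an open neighbourhood of $\omega_0$. By Lemma~\ref{lem:generic}, on a
non-empty open part of it we also have
\begin{itemize}
\item[(b)] $\omega(\Phi)$ spans $\mathcal A$.
\end{itemize}
Let $w_*$ be as in Lemma~\ref{lem:generic}. Consider the normal subgroups $P$
of $G$ that are finite intersections of subgroups counted by $s(G)$, and let
$\Sigma$ be the set of traces of $w_*(g)$ on the Lie algebras $\Lie(G^0/P)$.
Then $|\Sigma|<\cont$. A non-constant analytic function on $\Omega$ takes a
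whole interval of values on each non-empty open set. We may therefore fix
$\omega$ satisfying (a), (b) and
\begin{itemize}
\item[(c)] $\tr\omega(w_*)\notin\Sigma$.
\end{itemize}
We show that the closed subgroup $E$ generated by $g^\omega$ is $G$.

\emph{The Lie algebra of $EY/Y$ projects onto $\m$.} Let $E_\Phi$ be the
closure in $Q$ of $\{w(g^\omega)Y:w\in\Phi\}$. It has finite index in $EY/Y$,
and so has the same Lie algebra. The projection of this Lie algebra to $\m$ is
invariant under $\omega(\Phi)$, so it is an ideal by (b). Suppose it misses a
simple ideal $\mathfrak s$. Then $E_\Phi^0$ acts trivially on $\mathfrak s$.
By (a) and Lemma~\ref{lem:zass}, the image $\Lambda$ of $\omega(\Phi)$ in
$\Inn(\mathfrak s)$ is nilpotent. By (b), $\Lambda$ is non-trivial and its
centre commutes with $\Inn(\mathfrak s)$. This is absurd, since
$\Inn(\mathfrak s)$ is centre-free.

\emph{Conclusion.} Let $Y'\in\Y$ with $Y'\leqslant Y$. Write
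$\Lie(G/Y')=\m\oplus\mathfrak c$, where $\mathfrak c$ centralises $\m$, and
put $\e=\Lie(EY'/Y')$. As $EY'/Y'$ maps onto $EY/Y$, the algebra $\e$ also
projects onto $\m$. Hence $\e\cap\m$ is an $E$-invariant ideal of $\m$. Since
$ME$ is dense, $E$ is transitive on the simple ideals, so $\e\cap\m$ is $0$ or
$\m$.

Suppose it is $0$, and put $\mathfrak k=\e\cap\mathfrak c$. Both $\e+\m$ and
$\mathfrak k+\m$ are invariant under $E$ and $M$, hence under $G$. There are
$E$-equivariant isomorphisms of Lie algebras
\[
\m\cong\e/\mathfrak k\cong\mathfrak n:=(\e+\m)/(\mathfrak k+\m),
\]
and $M$ acts trivially on $\mathfrak n$. Thus $\tr\omega(w_*)$ is the trace of
$w_*(g)$ on $\mathfrak n$. Now $\mathfrak n$ is a semisimple ideal in a
quotient of $\Lie(G/Y')$, so $G^0$ maps onto $\Inn(\mathfrak n)$. The kernel
$P$ is one of the subgroups used to define $\Sigma$, and
$\Lie(G^0/P)\cong\mathfrak n$ as $G$-modules. This contradicts (c).

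Hence $\m\subseteq\e$, so $EY'$ contains $M$ and equals $G$. As this holds for
all $Y'\leqslant Y$ in $\Y$, we get $E=G$.
\end{proof}

\section{General Almost Connected Groups}\label{sec:general}

\subsection{Lifting Generators}

\begin{prop}\label{prop:D}
If $s(G)<\cont$, then every closed normal subgroup $K$ of $G$ contained in $D$
is liftable.
\end{prop}

\begin{proof}
Suppose first that $K$ is a Lie group, and use induction on $\dim K$. If $K$
is discrete, it centralises $G^0$ and Lemma~\ref{lem:central} applies.
Otherwise, let $M\leqslant K$ be a closed connected normal subgroup of $G$ of
least positive dimension. By induction $K/M$ is liftable in $G/M$, so it
suffices to treat $M$. By minimality, $M$ is a torus, a vector group on which
$G$ acts irreducibly, or a semisimple group whose simple ideals are permuted
transitively.

If $G^0$ centralises $M$, as it does when $M$ is a torus, use
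Lemma~\ref{lem:central}. For any other vector group, use
Proposition~\ref{prop:vector}. If $M$ is semisimple, its centre $Z$ is
discrete and hence liftable, and $M/Z$ is liftable in $G/Z$ by
Proposition~\ref{prop:ss}.

For general $K$ and $Y\in\Y$, the group $K/(K\cap Y)$ is a Lie group. So we
may replace $K$ by $K\cap Y$ and assume it is compact. Let $g$ generate modulo
$K$, with length $n\geqslant\dd(G)$. Consider the cosets
$P^nh\subseteq K^ng$, where $P\leqslant K$ is closed and normal in $G$, and
$h$ generates modulo $P$. By compactness, a chain of such cosets has
intersection $P^nh$ with $P=\bigcap P_\lambda$. Let
$E=\ov{\langle h\rangle}$. For every $x\in G$ the compact sets
$E\cap P_\lambda x$ are non-empty and nested, so $PE=G$. Thus the intersection
is again such a coset, and Zorn's lemma gives a minimal one, $P^nh$.

If $P\neq1$, choose $Y\in\Y$ not containing $P$. The Lie case, applied to
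$P/(P\cap Y)$ in $G/(P\cap Y)$, gives a smaller coset. So $P=1$, and $h$
generates $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Generating lifts to $G$ project to generating lifts to $G/D$. Conversely, let
$g$ generate modulo $D$, with $f(g_i)\in h_if(D)$. After a $D$-modification,
$f(g_i)=h_i$. As $f$ is open, $g$ generates modulo $N=\ker f$, and hence
modulo $N\cap D$ by Corollary~\ref{cor:intersection}. By
Proposition~\ref{prop:D}, some $(N\cap D)$-modification of $g$ generates $G$.
It still lifts $h_1,\dots,h_n$.
\end{proof}

\subsection{Tightness}

The construction below is modelled on the example $\T^{\cont}$ of \cite{CG18}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix a generating $n$-tuple $a$ of $G$ and some $Y\in\Y$, and put
$Y_0=Y\cap G^0$. Each subgroup $P$ counted by $s(G)$ contains $Y'\cap G^0$ for
some $Y'\in\Y$, and each $Y'$ accounts for finitely many $P$. So $G$ permutes
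these subgroups with finite orbits. Discard the finitely many that contain
$Y_0$. For any finite set of the others, the image of $Y_0$ in $\prod G^0/P$
is a normal subgroup projecting onto each factor, so it is everything. Hence
these groups $G^0/P$ are compact, and the compact group
$\ov{[Y_0,Y_0]}\leqslant D$ maps onto the product of all of them.

For each remaining orbit, $G$ acts on the compact semisimple algebra
$\m=\bigoplus\Lie(G^0/P)$ through a group $L$ with
$\Inn(\m)\leqslant L\leqslant\Aut(\m)$. Up to isomorphism there are countably
many possibilities for $\m$, for $L$, and for the component $\Omega$ of $L^n$
containing the image of $a$. The continuum has uncountable cofinality. So we
obtain a single pair $(L,\Omega)$ and epimorphisms $\theta_i:G\to L$ with
$\theta_i(a)\in\Omega$, indexed by a set $I$ of $\cont$ distinct orbits. The
induced maps $G\to L/L^0$ agree on $a$, and therefore coincide.

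For a non-empty set $T$, let $L_T\leqslant L^T$ be the group of families whose
entries all lie in one component. For $T\subseteq I$, the map
$(\theta_i)_{i\in T}$ sends $G$ onto $L_T$ and $D$ onto $(L^0)^T$.

Call a non-empty set $T\subseteq\Omega$ \emph{independent} if the $n$ elements
$h_j=(t_j)_{t\in T}$ generate $L_T$. This can be checked on finite subsets,
and $\{\theta_i(a)\}$ is independent. Hence there is a maximal independent set
$T$. As $|T|\leqslant\cont$, we may identify $T$ with a subset of $I$ omitting
some $i_0$. Let $f=(\theta_i)_{i\in T}:G\to L_T$. Some $D$-modification of $a$
lifts $h=(h_1,\dots,h_n)$, and it generates modulo $D$.

Suppose that $g$ is a generating lift of $h$. Then $t_0=\theta_{i_0}(g)$ lies
in $\Omega$, and the image of $g$ generates $L_{T\cup\{i_0\}}$. So
$t_0\notin T$ and $T\cup\{t_0\}$ is independent, contradicting maximality.
\end{proof}

\section{The Gasch\"utz Rank}\label{sec:rank}

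\subsection{Connected Groups}

Here $G$ is connected, and $A=G/D\cong\R^k\times C$ with $m=\dim C$. A compact
totally disconnected subgroup $B\leqslant A$ is irrelevant to generation: if
$E$ is closed and $E+B=A$, then $A/E$ is connected and is a quotient of $B$,
so it is trivial.

\begin{lem}\label{lem:wild}
Let $G$ be a connected Lie group with $A=\T^m$. If the centre $Z$ of $G$ is
non-compact and has infinite image in $A$, then $\Gas(G)\geqslant m$.
\end{lem}

\begin{proof}
We may assume $n:=m-1\geqslant\dd(G)$. The derived algebra of a linear Lie
algebra is algebraic \cite[Corollary 7.9]{Bor91}, so $\Ad(G')$ is closed.
Hence $ZG'=\Ad^{-1}(\Ad(G'))$ is closed, and equals $ZD$. The image of $Z$ in
$A$ is thus closed and infinite, and contains a circle. Choose coordinates on
$A=\R^m/\Z^m$ in which this circle is the last factor.

The group $Z/(Z\cap D)$ is compact, so $Z\cap D$ is not. Closed normal
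subgroups of connected Lie groups are topologically finitely generated
\cite[Lemma 2.6]{CV24}, so $Z$ is the product of $\R^a\times\Z^b$ with a
compact group. Take $z\in Z$ mapping to $\sqrt2e_m$. Multiplying by an element
of $Z\cap D$ if necessary, we may assume $z$ lies outside the maximal compact
subgroup of $Z$. Then $N=\langle z\rangle$ is closed. Put $H=G/N$.

Choose $g_i\in G$ mapping to $\sqrt2e_i$ for $i=1,\dots,n$. We have
$D(H)=\ov{DN}/N$ and $H/D(H)=\T^{m-1}$, so $g$ generates $H$ modulo $D(H)$. By
Proposition~\ref{prop:D}, some $\ov{DN}$-modification of $g$ generates $H$.
Since $D\leqslant\ov{DN}\leqslant ZD$, we have $\ov{DN}=(Z\cap\ov{DN})D$. The
image of $Z\cap\ov{DN}$ in $H$ is central and lies in $D(H)$. By
Lemma~\ref{lem:central}, some $D$-modification of $g$ therefore generates $H$
already.

Every lift of this generating tuple of $H$ has image
$(\sqrt2(e_i+k_ie_m))_{i\leqslant n}$ in $A$, for some integers $k_i$. These
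elements are killed by the character $x\mapsto x_m-\sum_{i\leqslant n}k_ix_i$,
so no lift generates $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If $s(G)\geqslant\cont$, apply Theorem~\ref{thm:main}(2). If
$m\geqslant\cont$, then $G$ maps onto $\T^{\cont}$, whose Gasch\"utz rank is
infinite \cite[Section 3]{CG18}. Assume from now on that both cardinals are
smaller. By Theorem~\ref{thm:main}(1), a tuple $g$ of length
$n\geqslant\dd(G)$ generating modulo a closed normal subgroup $N$ has a
generating $N$-modification as soon as it has one that generates $A$.

\emph{The upper bound.} Suppose $m$ is finite and
$n\geqslant\max\{\dd(G),\rho(A)\}$. By duality there is a compact totally
disconnected $B\leqslant A$ with $A/B\cong\R^k\times\T^m$. Choose $Y\in\Y$ in
the kernel of $G\to A/B$. The abelianisation of $G/Y$ is then also isomorphic
to $\R^k\times\T^m$. By \eqref{eq:CV}, some $N$-modification of $g$ generates
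$G/Y$. It generates $A/B$, and hence $A$.

\emph{The wild case.} If $k>0$, then $G$ maps onto $\R^k\times\T^{m'}$ for
every finite $m'\leqslant m$, and \eqref{eq:CV} gives
$\Gas(G)\geqslant2k+m'$. Suppose $k=0$, and let $J$ and a character $\chi$
witness wildness. Dividing by $\ov{[G,J]}\leqslant D$, we may assume $J$ is
central and non-compact. Given a finite $m'\leqslant m$, choose $Y\in\Y$ in
the kernels of $\chi$ and of an epimorphism $G\to\T^{m'}$. Then
Lemma~\ref{lem:wild} applies to $G/Y$ and gives $\Gas(G)\geqslant m'$. In both
cases $\Gas(G)\geqslant\rho(A)$.

\emph{The tame case.} Here $k=0$, as otherwise $J=G$ would witness wildness.
Let $\Delta$ be the image of $N$ in $A$. If every character takes finitely
many values on $N$, then $\ov\Delta$ has torsion dual. It is then totally
disconnected, and $g$ already generates $A$.

Otherwise $N/\ov{[G,N]}$ is compact by tameness, so $\Delta$ is closed. Let
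$X$ be the dual of $A$, a torsion-free group of rank $m<\cont$, and let
$X_0=\Delta^\perp$. An $n$-tuple in $A$ is a homomorphism $X\to\T^n$, and it
generates if and only if it is injective. Our tuple is injective on $X_0$, and
its $\Delta$-modifications are all the homomorphisms agreeing with it on
$X_0$. Since $\T^n$ is divisible, $g|_{X_0}$ extends to $X_0\otimes\Q$, and
the extension is injective. Its image is divisible of rank less than $\cont$.
So it has a complement in $\T^n$, which is divisible of torsion-free rank
$\cont$. We can thus extend further to an injection of $X\otimes\Q$, as
required.
\end{proof}

\begin{exa}
Let $\mathcal H_m$ be the Heisenberg group with centre $\R$ and quotient
$\C^m$, on which $\T^m$ acts by coordinatewise rotations. For $m\geqslant2$
put
\[
G_1=(\T\ltimes\mathcal H_1)^m,\qquad G_2=\T^m\ltimes\mathcal H_m.
\]
Both have abelianisation $\T^m$, and both become the $2$-generated group
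$\T^m\ltimes\C^m$ modulo the centre. By Lemma~\ref{lem:central},
$\dd(G_1)=\dd(G_2)=2$.

The group $G_1$ is wild: take for $J$ the centre of the first factor times the
whole second factor. If $J\trianglelefteq G_2$ has infinite image in $\T^m$,
then $[G_2,J]$ contains a non-central element of $\mathcal H_m$, and hence its
centre. So $G_2/\ov{[G_2,J]}$ has the form $\T^m\ltimes\C^r$. Its centre is
compact and contains $J/\ov{[G_2,J]}$, so $G_2$ is tame. Thus $\Gas(G_1)=m$,
while $\Gas(G_2)=2$.
\end{exa}

\subsection{Lie Groups with Finitely Many Components}

Dividing a connected abelian Lie group by a closed subgroup isomorphic to
$\R^a\times\T^b\times\Z^c\times(\text{finite})$ lowers $\rho$ by $2a+b+c$. So
for closed subgroups $B\leqslant B'$ of such a group $A$, we have
$\rho(A/B')\leqslant\rho(A/B)$, with equality if and only if $B'/B$ is finite.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:bound}]
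Put $A=G^0/D$ and $\Pi=G/G^0$. Let $g$ generate modulo $N$, with length
$n\geqslant\max\{\dd(G),\rho(A)+1\}$. By Theorem~\ref{thm:main}, it suffices
to find an $N$-modification generating $G/D$. By Gasch\"utz's lemma we may
assume that $g$ generates $\Pi$. Let $R$ be the abelianisation of
$\ker(F_n\to\Pi)$. Evaluation at $g$ gives a map of $\Z[\Pi]$-modules
$\varphi:R\to A$, and we need to make its image dense.

Let $\Delta$ be the image of $N\cap G^0$ in $A$. It is a submodule, and is
topologically finitely generated by \cite[Lemma 2.6]{CV24}. The group
$\varphi(R)+\Delta$ is dense, by the finite index argument in
Lemma~\ref{lem:central}.

The Fox derivatives embed $R$ in $\Z[\Pi]^n$, with the augmentation ideal as
cokernel. Modifying $g$ by elements of $N\cap G^0$ with images
$\delta_i\in\Delta$ adds to $\varphi$ the restriction of the module map
$\Z[\Pi]^n\to\Delta$ sending the $i$th basis vector to $\delta_i$. By
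Maschke's theorem, $R\otimes\Q\cong\Q\oplus\Q[\Pi]^{n-1}$ is a direct summand
of $\Q[\Pi]^n$; this isomorphism is due to Gasch\"utz. Hence there are
$r_1,\dots,r_{n-1}\in R$, module maps $\pi_j:\Z[\Pi]^n\to\Z[\Pi]$ and an
integer $e\geqslant1$ with $\pi_j(r_j)=e$ and $\pi_j(r_i)=0$ for $i\neq j$.
Put
\[
R_0=R\cap\bigcap_j\ker\pi_j,\qquad R_j=R_{j-1}+\Z[\Pi]r_j.
\]
Then $R_{n-1}$ contains $eR$, so it has finite index in $R$.

Choose the $(N\cap G^0)$-modification so as to minimise $\rho(A/B)$, where
$B=\ov{\varphi(R)}$, and suppose $B\neq A$. Put $B_j=\ov{\varphi(R_j)}$. The
$n$ integers $\rho(A/B_j)$ are non-increasing and lie between $1$ and
$\rho(A)<n$. So $B_j/B_{j-1}$ is finite for some $j$, and
$q\varphi(r_j)\in B_{j-1}$ for some $q\geqslant1$. As $\Delta$ is
topologically finitely generated and is dense in the non-trivial connected
group $A/B$, some $\delta\in\Delta$ has infinite order modulo $B$.

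Modify again, adding to $\varphi$ the map $x\mapsto\pi_j(x)\delta$. This
changes $\varphi(r_j)$ by $e\delta$, and changes nothing on $R_0$ or on the
other $r_i$. The closure $B'$ of the new image contains $B_{j-1}$. It
therefore contains a finite index subgroup of $B$, and also $qe\delta$. Hence
$\rho(A/B')<\rho(A/(B\cap B'))=\rho(A/B)$, a contradiction.
\end{proof}

\begin{exa}\label{exa:dihedral}
Let $G=\R^k\rtimes\langle\sigma\rangle$, with $k\geqslant1$ and $\sigma=-1$.
Then $\dd(G)\leqslant k+2$. By \eqref{eq:CV} there are a closed subgroup
$N\leqslant\R^k$ and generators $v_1,\dots,v_{2k-1}$ of $\R^k/N$ without
generating lifts. A lift of the generating tuple $(\sigma,v_1,\dots,v_{2k-1})$
of $G/N$ consists of an involution and lifts $v_i'$ of the $v_i$. The group it
generates meets $\R^k$ in $\ov{\langle v_i'\rangle}\neq\R^k$. So
$\Gas(G)=2k+1$, which completes the proof of Theorem~\ref{thm:bound}.

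For $k\geqslant2$ this tuple has length at least $\dd(G)$, although $G\to G/N$
induces an isomorphism of abelianisations. Thus $D$ cannot be replaced by
$\ov{G'}$ in Theorem~\ref{thm:main}.
\end{exa}

\section{Infinitely Many Components}\label{sec:infinite}

We first show that Theorem~\ref{thm:main} fails for general Lie groups.

\begin{exa}\label{exa:pride}
Let $\Gamma=\langle x,y\mid[x,y]^4\rangle$, and let $f$ be the projection of
$G=\mathrm{SO}(3)\times\Gamma$ onto $\mathrm{SO}(3)$. Pride \cite{Pri77}
proved that a two-generator one-relator group with torsion has a single
Nielsen class of generating pairs, unless the relator is a power of a
primitive element. By Nielsen's theorem, automorphisms of $F_2$ send $[x,y]$
to conjugates of $[x,y]^{\pm1}$. Hence all epimorphisms $F_2\to\Gamma$ have
the same kernel.

Let $h_1$ be a rotation through the angle $1$, and let $h_2$ be a half-turn.
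As the angle between their axes grows from $0$ to $\pi/2$, the rotation angle
of $[h_1,h_2]$ moves continuously from $0$ to $2$. In all intermediate
positions $h_1,h_2$ generate $\mathrm{SO}(3)$.

If $[h_1,h_2]$ has infinite order, the closed subgroup generated by $(h_1,x)$
and $(h_2,y)$ meets $\mathrm{SO}(3)$ in a non-trivial normal subgroup. It is
then all of $G$, so $\dd(G)=2$. If instead $[h_1,h_2]$ has order $4$, any lift
of $(h_1,h_2)$ that generates $\Gamma$ generates the graph of a homomorphism
$\Gamma\to\mathrm{SO}(3)$. So this pair has no generating lift, although it
has one through $G/D=\Gamma\to1$.
\end{exa}

For Proposition~\ref{prop:discrete} we pass from groups to modules. The link
between generators of split extensions and unimodular rows is known; see
\cite{Guy16}.

\begin{lem}\label{lem:modules}
Let $M_1\to M_2$ be an epimorphism of $\Z[F_r]$-modules, and let
$k\geqslant0$. The induced map $M_1\rtimes F_r\to M_2\rtimes F_r$ is
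$(r+k)$-Gasch\"utz if and only if every generating $k$-tuple of the module
$M_2$ lifts to a generating $k$-tuple of $M_1$.
\end{lem}

\begin{proof}
Nielsen moves do not affect the existence of generating lifts. They bring
every generating $(r+k)$-tuple to the form
$(v_1x_1,\dots,v_rx_r,m_1,\dots,m_k)$, where $v_i,m_j\in M_2$ and the $x_i$
are the basis of $F_r$. In any tuple of this form the first $r$ entries
generate a complement to $M_2$. So such a tuple generates if and only if the
$m_j$ generate the module. The same applies to its lifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
For the first claim we use the argument which shows that Cuntz algebras have
infinite stable rank (compare \cite{Rie83}). Let $s_0,s_1$ be isometries of
$\ell^2$ with $s_0s_0^*+s_1s_1^*=1$. Let $R=\Z[F_4]$ act on $\ell^2$ by
sending the basis of $F_4$ to the invertible operators $2+s_i$ and $2+s_i^*$,
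and let $I$ be the kernel of this action. Given $k\geqslant1$, put
$\sigma_j=s_1^js_0$ for $0\leqslant j<k$, and $\sigma_k=s_1^k$. These are
isometries with orthogonal ranges, and $\sum_j\sigma_j\sigma_j^*=1$. The image
of $R$ contains them and their adjoints.

Choose $m_j\in R$ acting as $\sigma_j^*$. Then $m_1,\dots,m_k$ generate the
module $M_2=R/(Rm_0+I)$. Any lifts of them to $R$ act as
$\sigma_j^*+\tau_j\sigma_0^*$, for some operators $\tau_j$. For $\xi\neq0$,
these all kill the non-zero vector
$\sigma_0\xi-\sum_{j\geqslant1}\sigma_j\tau_j\xi$. So the lifts generate a
proper left ideal. By Lemma~\ref{lem:modules}, the group
$\Z\wr F_4=R\rtimes F_4$ has a quotient map which is not $(4+k)$-Gasch\"utz,
and $k$ was arbitrary.

For the second claim, let
\[
M_2=\Z[u^{\pm1},v^{\pm1}]/((u-2)^2+(v-2)^2-1).
\]
The unit group of a finitely generated domain is finitely generated
\cite{Sam66}; let $u_1,\dots,u_r$ generate that of $M_2$. Map
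$M_1=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$ onto $M_2$ by $t_i\mapsto u_i$, and let
$x_i\in F_r$ act as multiplication by $t_i$. The group $G=M_1\rtimes F_r$ has
$\dd(G)=r+1$. A single generator of the module $M_2$ is a unit, and so lifts
to a monomial. Hence $G\to M_2\rtimes F_r$ is $(r+1)$-Gasch\"utz.

The pair $(u-2,v-2)$ generates $M_2$. The real points of $M_2$ form a circle
$S$, which $(u_1,\dots,u_r)$ maps into a single open orthant
$O\subseteq\R^r$. A generating lift of the pair would have no common zero on
$O$. The map $(u-2,v-2):S\to\R^2\setminus\{0\}$ would then factor through the
contractible set $O$, whereas it has degree one. So $G\to M_2\rtimes F_r$ is
not $(r+2)$-Gasch\"utz.
\end{proof}

\end{document}
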